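# The local Laplace transform of a meromorphic connection with an arbitrary irregular kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local Laplace transformation is the multiplicative convolution with an exponential. We give a closed formula for the Stokes structure of the local convolution of any number of arbitrary meromorphic connections, in terms of the Stokes structures of the factors. For elementary factors it reduces to one Koszul relation. This extends the theorem of Hien and Sabbah, with no coprimality assumption and no ramification of the target. We also reduce the convolution of arbitrary holonomic modules on $\mathbb G_m$ to this formula and to the usual Laplace transformation.

**Contents.** 1. Introduction. 2. Stokes structures and special modules. 3. The topological convolution. 4. Morse theory on the annulus. 5. The Stokes structure of a convolution. 6. The case of elementary connections. 7. The case of holonomic modules.

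## 1. Introduction

### 1.1. Laplace transformation and convolution

Set $s=t\partial_t$ and $D=\mathbb C[t,t^{-1}]\langle s\rangle$. The *convolution* of two holonomic $D$-modules is
$$M_1*M_2=M_1\otimes_{\mathbb C[s]}M_2,$$
on which the coordinate, now called $\tau$, acts by $t\otimes t$ (see [LS91]). It is the degree zero direct image of $M_1\boxtimes M_2$ under $\tau=t_1t_2$, hence is holonomic. In other words, it is the integral transform of $M_1$ with kernel $M_2(\tau/t)$.

For $M_2=E^{-1/t}:=(\mathbb C[t,t^{-1}],d-d(1/t))$ the kernel is $\exp(-t/\tau)$, and we get the localized Laplace transform of $M_1$. Our problem is to describe the effect of $*$ on Stokes data for all kernels.

### 1.2. Riemann–Hilbert correspondence and local convolution

Call a $D$-module *special* if it is free of finite rank over $\mathbb C[t,t^{-1}]$ and regular at infinity. A *meromorphic connection* $\mathcal M$ is a finite dimensional $\mathbb C(\!\{t\}\!)$-vector space with connection. It is the germ at $0$ of a unique special module $M$. Special modules are stable under convolution (Lemma 2.2). This defines the *local convolution* $\mathcal M_1*\mathcal M_2$, and the local Laplace transform is
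$$\mathcal F^{(0,\infty)}(\mathcal M)=\mathcal M*\mathcal E^{-1/t}.$$

We work on the universal covering of $\mathbb C^*$, so that angles are real numbers. Let $T$ be the substitution $t\mapsto e^{2\pi\mathrm i}t$, and set $\Lambda=\mathbb C[T,T^{-1}]$. For $\varphi\ne\psi$ in $\bigcup_pt^{-1/p}\mathbb C[t^{-1/p}]$, write $\varphi<_\vartheta\psi$ if the leading term of $\varphi-\psi$ has negative real part on $\arg t=\vartheta$.

The *Stokes structure* of $\mathcal M$ is the $\Lambda$-module $V$ of its multivalued horizontal sections, together with the subspaces
$$V_{\le\varphi,\vartheta}=\{v\in V\mid e^{-\varphi}v\text{ has moderate growth as }t\to0\text{ near the angle }\vartheta\}.$$
It determines $\mathcal M$ ([Mal91], [Sab13]). The jumps occur at a finite set $\Phi$ of *exponential factors*. An angle is *generic* if it orders $\Phi\cup\{0\}$ totally.

### 1.3. The results

Let $\mathrm{El}(\rho,-\varphi,\mathcal R)=\rho_+(\mathcal E^{-\varphi}\otimes\mathcal R)$ be an elementary connection. Here $\rho(u)=u^p$, the polynomial $\varphi\in u^{-1}\mathbb C[u^{-1}]$ has pole order $q\ge1$, and $\mathcal R$ is regular, with monodromy $(\mathbf V,\mathbf T)$. Hien and Sabbah [HS15] computed the Stokes data of its local Laplace transform, pulled back by a ramification of order $p+q$, when $p$ and $q$ are coprime. We allow both the connection and the kernel to be arbitrary.

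**Theorem 1.1.** *Let $\mathcal M_1,\dots,\mathcal M_n$ be meromorphic connections. The Stokes structure of $\mathcal M_1*\dots*\mathcal M_n$ is functorially isomorphic to the standard Stokes structure obtained from those of the $\mathcal M_i$ by formulas (1.2) and (1.5) below.*

There is no condition on the slopes, levels, ramifications, regular parts or Stokes matrices of the factors.

Suppose that $\mathcal M_i=\mathrm{El}(\rho_i,-\varphi_i,\mathcal R_i)$, with data $p_i,q_i,\mathbf V_i,\mathbf T_i$ and leading term $a_iu^{-q_i}$. Set $k_i=q_i/p_i$, $1/k=\sum1/k_i$ and $\mathbf V=\bigotimes\mathbf V_i$. Choose $\omega_i\in\mathbb R$ with $a_ie^{-\mathrm ik_i\omega_i}<0$. Let $\mathsf L$ be the group of Laurent monomials $g=X_1^{l_1}\cdots X_n^{l_n}T^m$ modulo the $X_i^{q_i}T^{p_i}$, and set
$$\omega_g=\sum_i(\omega_i+2\pi l_i/k_i)-2\pi m.$$

**Theorem 1.2.** *For elementary factors, the $\Lambda$-module attached to $\mathcal M_1*\dots*\mathcal M_n$ is*
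$$V=\mathbf V[X_1^{\pm1},\dots,X_n^{\pm1},T^{\pm1}]\Big/\Big(X_i^{q_i}T^{p_i}-\mathbf T_i\ \ (1\le i\le n),\quad\prod_i(1-X_i)\Big).$$
*If $\theta$ is not of the form $\omega_g\pm\pi/k$, the Stokes filtration at $\theta$ is split by*
$$V=\bigoplus_{g\in\mathsf L,\ |\omega_g-\theta|<\pi/k}g\mathbf V,\qquad g\mathbf V\simeq\mathbf V.$$
*The exponential factor of $g\mathbf V$ is $\chi_g=T^m\chi_\alpha$, where $\alpha$ is the saddle $(\varphi_i(t^{1/p_i}),\omega_i+2\pi l_i/k_i)_i$ in the sense of §1.4.*

For the Laplace transform of $\mathrm{El}(\rho,-\varphi,\mathcal R)$, with any $p$ and $q$, we have $X_2=T^{-1}=:Y$ and
$$V=\mathbf V[X^{\pm1},Y^{\pm1}]\big/\big(X^q-\mathbf TY^p,\ (1-X)(1-Y)\big).\tag{1.1}$$
The filtration is split by the $p+q$ spaces $X^lY^m\mathbf V$ for which $pl+qm$ lies in a sliding window of length $p+q$. Linear Stokes data in the sense of [HS15] are given by the windows at the angles $\theta_o+\ell\pi/k$. One passes from a window to the next by the relation $(1-X)(1-Y)=0$. The operator $T=Y^{-1}$ is the descent datum left open there. If $p,q$ are coprime and $\mathbf S^q=\mathbf T$, the substitution $X=\mathbf Sx^p$, $Y=x^q$ turns (1.1) into $\mathbf V[x^{\pm1}]/(1-\mathbf Sx^p)(1-x^q)$.

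For the global result, set
$$K_a=D/D(s-a),\qquad E_a=D/D(s-a-t^{-1}),\qquad E'_a=D/D(s-a-t).$$

**Theorem 1.3.** *Let $M_1,M_2$ be holonomic $D$-modules. Choose an integer $N\ge1$ larger than the inverses of their nonzero slopes at infinity. Choose $a\in\mathbb C$ such that $K_a$ does not occur as a subquotient of their formal germs at $0$ or $\infty$. Then the modules $M_i'=M_i*E_a^{*N}$ are special, and $M_1*M_2$ is the smallest submodule of $(M_1'*M_2')*(E'_a)^{*2N}$ whose quotient is a successive extension of copies of $K_a$.*

Convolution with $E_a$ or $E'_a$ is the Laplace transformation, up to twists by $K_{\pm a}$ and changes of variable $t\mapsto\pm t^{\pm1}$. Its effect on Stokes data is known by Mochizuki's work [Moc18]. Combined with that work, Theorems 1.1 and 1.3 give the Stokes data of $M_1*M_2$ at all its singular points. In this global setting we obtain a finite procedure rather than a closed formula.

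**Remarks 1.4.**

1. For the kernel $\exp(-t/\tau)$, the general theory is due to Malgrange [Mal91] and Mochizuki [Moc10], [Moc18]. Explicit computations include the regular case [DHMS20], the elementary case [HS15], [Bar], and connections with one slope at infinity [DH24], [DH26]. By iteration and ramification these methods reach hypergeometric kernels. To our knowledge no description was available for a general kernel, for instance a non-rigid one.
2. Treating decaying and growing solutions separately, through a Legendre transformation, goes back to [Mal91]. Bounding periods of rapid decay cycles by the saddle point method is the approach of Beilinson, Bloch, Deligne and Esnault, developed in [Moc10], [Moc18].
3. Local multiplicative convolution of $\ell$-adic sheaves was introduced by Katz [Kat88] and computed by Rojas-León [RL16]. Those results are the analogue of the formal part of Theorem 1.1.
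4. For monomial $\varphi_i$, Theorem 1.2 concerns hypergeometric equations, whose Stokes matrices are classical [DM89]. The Koszul relation is familiar from projective spaces [Guz99].

### 1.4. The standard Stokes structure

*Symbols.* Given a Stokes structure $V$, let $C$ be the vector space generated by symbols $[v]_\vartheta$, with $\vartheta\in\mathbb R$ and $v\in V_{\le0,\vartheta}$. They are linear in $v$, and $[v]_\vartheta=[v]_{\vartheta'}$ whenever $v$ has moderate growth at all angles between $\vartheta$ and $\vartheta'$. We make $C$ a $\Lambda$-module by $T[v]_\vartheta=[Tv]_{\vartheta-2\pi}$. Let $B$ be the kernel of
$$\varepsilon:C\to V,\qquad[v]_\vartheta\mapsto v.$$
A finite presentation of $C$ is given in §2.1. With $V_i,\Phi_i,B_i,C_i$ attached to $\mathcal M_i$, set
$$V^{\mathrm{std}}=\operatorname{coker}\big(B_1\otimes_\Lambda\dots\otimes_\Lambda B_n\longrightarrow C_1\otimes_\Lambda\dots\otimes_\Lambda C_n\big).\tag{1.2}$$

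*Saddles.* A *saddle* above $\theta\in\mathbb R$ is a family $\alpha=(\varphi_i,\theta_i)_{1\le i\le n}$ such that

- $\varphi_i\in\Phi_i\setminus\{0\}$, with leading term $a_it^{-k_i}$, and $\sum\theta_i=\theta$;
- the numbers $a_ie^{-\mathrm ik_i\theta_i}$ all have the same argument $\sigma$.

The group $\Gamma=\{m\in\mathbb Z^n\mid\sum m_i=0\}$ acts by $(\varphi_i,\theta_i)\mapsto(T^{m_i}\varphi_i,\theta_i-2\pi m_i)$. We count saddles modulo $\Gamma$, and there are then finitely many.

A saddle determines a critical point of $\sum\varphi_i(t_i)$ on $\prod t_i=\tau$, with $\arg t_i\to\theta_i$ as $\tau\to0$ along $\arg\tau=\theta$. It is found by solving in Puiseux series first $-t_i\varphi_i'(t_i)=z$, and then $\prod t_i(z)=\tau$. Let $\chi_\alpha$ be the polar part of the critical value. On the ray $\arg\tau=\theta$,
$$\chi_\alpha\sim\frac1k\prod_i(k_i|a_i|)^{k/k_i}\,e^{\mathrm i\sigma}|\tau|^{-k},\qquad\frac1k=\sum_i\frac1{k_i}.\tag{1.3}$$
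When $\theta$ varies, $\theta_i$ moves with speed $k/k_i$ and $\chi_\alpha$ does not change.

Call $\theta$ *admissible* if it totally orders $\{0\}\cup\{\chi_\alpha\}$ and all the angles $\theta_i$ of all saddles are generic. This excludes a discrete set. A saddle is then *negative* or *positive* according to the sign of $\cos\sigma$. This is also the sign of $\chi_\alpha$ at $\theta$, and of each $\varphi_i$ at $\theta_i$.

*The filtration.* At each generic angle $\vartheta$ choose a splitting $V_i=\bigoplus_\varphi G_{i,\varphi,\vartheta}$ of the Stokes filtration, compatibly with $T$. Set $G_\alpha=\bigotimes_iG_{i,\varphi_i,\theta_i}$. For a negative saddle define
$$\iota_\alpha:G_\alpha\to V^{\mathrm{std}},\qquad v_1\otimes\dots\otimes v_n\mapsto[v_1]_{\theta_1}\otimes\dots\otimes[v_n]_{\theta_n}.$$
For a positive saddle let $\pi_i:V_i\to G_{i,\varphi_i,\theta_i}$ be the projection. It kills $V_{i,\le0,\theta_i}$. Hence we can define maps on $C_i$ by
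$$\kappa_i^-[v]_\vartheta=\mathbf 1_{\vartheta<\theta_i}\,\pi_i(v),\qquad\kappa_i^+[v]_\vartheta=-\mathbf 1_{\vartheta>\theta_i}\,\pi_i(v).$$
Set
$$\kappa_\alpha^\pm=\sum_{m\in\Gamma}\ \bigotimes_i\kappa_i^\pm T^{m_i},\qquad\kappa_\alpha=\kappa_\alpha^--\kappa_\alpha^+.\tag{1.4}$$
On a given tensor of symbols these sums are finite. Since $\kappa_i^-=\kappa_i^+$ on $B_i$, we obtain a map $\kappa_\alpha:V^{\mathrm{std}}\to G_\alpha$.

For $\theta$ admissible and $\chi\in\{0\}\cup\{\chi_\alpha\}$, define
$$V^{\mathrm{std}}_{\le\chi,\theta}=\sum_{\chi_\alpha\le_\theta\chi}\operatorname{im}\iota_\alpha\quad(\chi<_\theta0),\qquad V^{\mathrm{std}}_{\le\chi,\theta}=\bigcap_{\chi_\alpha>_\theta\chi}\ker\kappa_\alpha\quad(\chi\ge_\theta0).\tag{1.5}$$

We will prove Theorem 1.1 in the following precise form. Let $V$ be the Stokes structure of the convolution. Its nonzero exponential factors are the $\chi_\alpha$, and there is a functorial $\Lambda$-linear identification $V=V^{\mathrm{std}}$ such that, for every admissible $\theta$ and every choice of splittings:

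**(A)** if $\chi<_\theta0$, the $\iota_\alpha$ induce an isomorphism $\bigoplus_{\chi_\alpha\le_\theta\chi}G_\alpha\xrightarrow{\ \sim\ }V_{\le\chi,\theta}$;

**(B)** if $\chi\ge_\theta0$, the $\kappa_\alpha$ induce an isomorphism $V/V_{\le\chi,\theta}\xrightarrow{\ \sim\ }\bigoplus_{\chi_\alpha>_\theta\chi}G_\alpha$.

In particular (1.5) does not depend on the splittings. A small change of an admissible $\theta$, keeping the splittings, changes nothing in (A) and (B). So it suffices to prove them outside a discrete set of angles.

**Example 1.5.** Suppose that all exponential factors of $\mathcal M_1$ and $\mathcal M_2$ have the form $-a/t$ with $a>0$. The Stokes matrices are arbitrary, and we call the monodromies $T_1,T_2$. Then $C_i=[V_i]_0\otimes\Lambda$ and $B_i=(T-T_i)C_i$, so
$$V=(V_1\otimes V_2)[T^{\pm1}]/(T-T_1)(T-T_2).$$
The exponential factors are the $\pm2\sqrt{aa'/\tau}$. For $|\theta|<\pi$ we get
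$$V_{\le-2\sqrt{c/\tau},\theta}=\sum_{aa'\ge c}V_{1,\le-a/t,0}\otimes V_{2,\le-a'/t,0},$$
$$V_{\le2\sqrt{c/\tau},\theta}=(V_1\otimes V_2)\oplus T\sum_{aa'\le c}V_{1,\le-a/t,\pi}\otimes V_{2,\le-a'/t,\pi}.$$

Section 2 collects preliminaries. In Section 3 we identify (1.2), for $n=2$, with a homology group of an annulus. In Section 4 we bound the periods of its cycles by means of a maximum principle. In Section 5 we show that these bounds are sharp, and then induct on $n$. Theorems 1.2 and 1.3 are proved in Sections 6 and 7.

## 2. Stokes structures and special modules

### 2.1. Reminder on Stokes structures

We use the Hukuhara–Turrittin theorem in the following form (see [Mal91], [Sab13]). Near any angle there is a splitting $V=\bigoplus_{\varphi\in\Phi}G_\varphi$ such that
$$V_{\le\psi,\vartheta}=\bigoplus_{\varphi\le_\vartheta\psi}G_\varphi\quad\text{for all }\psi.$$
In a meromorphic basis, the size of $v=\sum v_\varphi$ as $t\to0$ is $\max\{|e^\varphi|:v_\varphi\ne0\}$, up to powers of $|t|$ above and below. This has three consequences.

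- The space $V_{\le\psi,\vartheta}$ is the intersection of the spaces $V_{\le\psi,\vartheta\pm\epsilon}$, for $\epsilon>0$ small. So the filtration is determined by its values outside a discrete set.
- If $\vartheta$ totally orders $\Phi\cup\{\psi\}$, a bound $O(|t|^{-\nu}|e^\psi|)$ on the single ray $\arg t=\vartheta$ implies $v\in V_{\le\psi,\vartheta}$.
- The dual connection has exponential factors $-\Phi$ and the dual splittings.

We write $V_{<0,\vartheta}$ for the space of sections with rapid decay near $\vartheta$.

Let $\Sigma$ be a nonempty discrete $2\pi$-periodic set containing the non-generic angles. The space $V_{\le0,\vartheta}$ is constant on each component $J$ of $\mathbb R\setminus\Sigma$. Thus
$$C=\operatorname{coker}\Big(\bigoplus_{\vartheta\in\Sigma}V_{\le0,\vartheta}\longrightarrow\bigoplus_JV_{\le0,J}\Big),\tag{2.1}$$
where the map is the difference of the inclusions into the two adjacent terms. Both sums are free $\Lambda$-modules of finite rank.

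**Lemma 2.1.** *The map $\varepsilon:C\to V$ is onto. If $0\notin\Phi$, then $B$ and $C$ are free $\Lambda$-modules of the same finite rank.*

*Proof.* An eigenvector of $T$ cannot have rapid decay at all angles. Otherwise its product with a suitable power of $t$ would be single-valued and rapidly decreasing, hence zero.

The annihilator of $\varepsilon(C)$ in $V^*$ is $T$-stable. Its elements have rapid decay at all generic angles, hence at all angles. So it vanishes.

The kernel of the map in (2.1), specialized at $T=\lambda\in\mathbb C^*$, consists of eigenvectors of $T$ with moderate growth at all angles. If $0\notin\Phi$ they have rapid decay, so this kernel is zero for all $\lambda$. Hence $C$ is free. So is $B$, with the same rank, because $C/B=V$ is torsion. ∎

For purely irregular factors, $B_i\subset C_i$ is therefore given by a square matrix over $\Lambda$. The module (1.2) is the cokernel of the Kronecker product of these matrices.

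### 2.2. Reminder on the Newton polygon

For $M$ holonomic, $\mathbb C(\!(1/s)\!)\otimes_{\mathbb C[s]}M$ is a finite dimensional difference module under the action of $t^{-1}$. After adjoining a root of $s$, it is a successive extension of rank one modules with $t^{-1}e=(cs^\mu+\cdots)e$ and $c\ne0$. The rational numbers $\mu$, with their multiplicities, are invariants computed by the Newton polygon [Pra83]. We call them the *Mellin slopes* of $M$.

The Mellin slopes of $M_1*M_2$ are the sums of a Mellin slope of $M_1$ and one of $M_2$. The next lemma is classical (see [LS91], [GL18]).

**Lemma 2.2.** *The positive Mellin slopes of $M$ are the $1/k$, where $k$ runs through the nonzero slopes of $M$ at $0$. The negative ones are the $-1/k$, where $k$ runs through its nonzero slopes at $\infty$. The Mellin slope $0$ occurs exactly when $M$ has a singular point in $\mathbb C^*$.*

*Hence $M$ is special if and only if all its Mellin slopes are positive, and special modules are stable under convolution.*

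*Proof.* Give $\pm1/k$ the multiplicity $k$ times the rank of the part of slope $k$. Give $0$ the total multiplicity of the vertical components of the characteristic cycle. Both multisets to be compared are then additive in exact sequences.

Let $M=D/DP$ with $P=\sum P_j(s)t^{-j}\ne0$. The Mellin slopes are the opposites of the slopes of the upper convex hull of the points $(j,\deg P_j)$. The descending and ascending sides of this polygon also compute the slopes of $P$ at $0$ and $\infty$. The length of its horizontal side is the number of zeros in $\mathbb C^*$ of the leading coefficient of $P$. This proves the assertion for $D/DP$, and in particular for modules with punctual support.

Any other simple holonomic module is a quotient of some $D/DP$ by a submodule with punctual support. ∎

## 3. The topological convolution

In Sections 3 and 4 we take $n=2$.

### 3.1. Reminder on periods

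Fix $\tau$ with $\arg\tau=\theta$, and let $\mathcal N$ be the restriction of $M_1\boxtimes M_2$ to $\{t_1t_2=\tau\}$. The fibre of $M_1*M_2$ at $\tau$ is $H^1_{\mathrm{dR}}(\mathcal N)$.

Compactify $\{t_1t_2=\tau\}$ to a closed annulus with coordinates $r=|t_1|\in[0,\infty]$ and $\vartheta=\arg t_1$. Its universal covering is a strip with deck group $\Gamma\simeq\mathbb Z$. On the strip, $\arg t_2=\theta-\vartheta$, and the horizontal sections of $\mathcal N$ form the space $V_1\otimes V_2$. Since $M_1$ and $M_2$ are regular at infinity, those with moderate growth are
$$V_{1,\le0,\vartheta}\otimes V_2\ \text{ at }(0,\vartheta),\qquad V_1\otimes V_{2,\le0,\theta-\vartheta}\ \text{ at }(\infty,\vartheta).$$
For rapid decay, replace $\le0$ by $<0$.

Consider chains on the annulus, modulo its boundary, with horizontal sections as coefficients. Let $H^{\mathrm{mod}}(\mathcal N)$ and $H^{\mathrm{rd}}(\mathcal N)$ be the first homology groups obtained by requiring moderate growth, respectively rapid decay, at the boundary. We use two known facts.

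- The period pairing $H^{\mathrm{rd}}(\mathcal N)\times H^1_{\mathrm{dR}}(\mathcal N^\vee)\to\mathbb C$ is perfect [BE04].
- The intersection pairing $H^{\mathrm{mod}}(\mathcal N)\times H^{\mathrm{rd}}(\mathcal N^\vee)\to\mathbb C$ is perfect. The Poincaré isomorphism identifies $H^{\mathrm{mod}}(\mathcal N)$ with the first cohomology of the sheaf of moderate horizontal sections on the closed annulus [FSY23, §§2–3].

When $\tau$ varies, we transport cycles by keeping $\arg t_1$ fixed at $r=0$ and $\arg t_2$ fixed at $r=\infty$. This preserves intersection numbers. The *periods* of $\gamma\in H^{\mathrm{rd}}(\mathcal N)$ are the functions
$$\tau\longmapsto\int_\gamma\langle\,\cdot\,,\zeta\rangle\frac{dt_1}{t_1},\qquad\zeta\in M_1^\vee\boxtimes M_2^\vee.$$

Differentiation under the integral sign identifies $H^{\mathrm{rd}}(\mathcal N)$ with the space of horizontal sections of $(M_1^\vee*M_2^\vee)^\vee$. Finitely many periods give the coordinates of $\gamma$ in a meromorphic basis. By duality, $H^{\mathrm{mod}}(\mathcal N)$ is the space $V$ of horizontal sections of $M_1*M_2$.

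### 3.2. The monodromy of the convolution

To $[v_1]_{\vartheta_1}\otimes[v_2]_{\vartheta_2}$ we attach a path in the strip from $(0,\vartheta_1)$ to $(\infty,\theta-\vartheta_2)$, with coefficient $v_1\otimes v_2$.

**Proposition 3.1.** *This defines a $\Lambda$-linear isomorphism $V^{\mathrm{std}}\xrightarrow{\sim}H^{\mathrm{mod}}(\mathcal N)=V$.*

*Proof.* Let $\widetilde H_j$ denote the moderate homology of the strip. As the strip is contractible, taking end points gives an exact sequence
$$0\to\widetilde H_1\to(C_1\otimes V_2)\oplus(V_1\otimes C_2)\to V_1\otimes V_2\to\widetilde H_0\to0,$$
with tensor products over $\mathbb C$. By Lemma 2.1, $\widetilde H_0=0$ and
$$\widetilde H_1=\frac{C_1\otimes C_2}{(C_1\otimes B_2)\cap(B_1\otimes C_2)}=\frac{C_1\otimes C_2}{B_1\otimes B_2}.$$
A generator of $\Gamma$ acts by $T\otimes T^{-1}$. Since $\widetilde H_0=0$, the Wang sequence identifies $H^{\mathrm{mod}}(\mathcal N)$ with the coinvariants of $\widetilde H_1$. These are (1.2).

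Replacing $\tau$ by $e^{2\pi\mathrm i}\tau$ and substituting $e^{2\pi\mathrm i}t_1$ for $t_1$ changes $[v_1]_{\vartheta_1}$ into $[Tv_1]_{\vartheta_1-2\pi}$. So the isomorphism is $\Lambda$-linear. ∎

### 3.3. Radial cycles and crossings

Let $\mathcal P$ and $\mathcal Q$ be the sheaves on the circle with stalks
$$\mathcal P_\vartheta=V_{1,\le0,\vartheta}\otimes V_{2,\le0,\theta-\vartheta},\qquad\mathcal Q_\vartheta=(V_1/V_{1,\le0,\vartheta})\otimes(V_2/V_{2,\le0,\theta-\vartheta}).$$
These stalks are the $H^0$ and $H^1$ of the sheaf of moderate sections on the radius $[0,\infty]\times\{\vartheta\}$. The Leray sequence of the projection to the circle therefore reads
$$0\to H^1(S^1,\mathcal P)\to H^{\mathrm{mod}}(\mathcal N)\xrightarrow{\ b\ }H^0(S^1,\mathcal Q)\to0.\tag{3.1}$$

The first term is generated by the radii with a coefficient in $\mathcal P_\vartheta$. The relations are linearity and sliding of a radius as long as its coefficient stays in $\mathcal P$. The value $b(\gamma)(\vartheta)$ is the signed sum of the coefficients with which $\gamma$ crosses the radius of angle $\vartheta$.

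Let $\theta_1+\theta_2=\theta$. The path of §3.2 crosses the line $\vartheta=\theta_1$ positively if $\vartheta_1<\theta_1$ and $\vartheta_2<\theta_2$. It crosses negatively if $\vartheta_1>\theta_1$ and $\vartheta_2>\theta_2$, and contributes $0$ otherwise. Summing over $\Gamma$ and comparing with (1.4), we find for a positive saddle that
$$\kappa_\alpha(\gamma)\text{ is the }G_\alpha\text{-component of }b(\gamma)(\theta_1).\tag{3.2}$$
For a negative saddle, $\iota_\alpha(v)$ is the radius of angle $\theta_1$ with coefficient $v$.

These descriptions also define $\iota_\alpha$ and $\kappa_\alpha$ for $H^{\mathrm{rd}}(\mathcal N)$. To $\alpha$ corresponds the saddle $\alpha^\vee=(-\varphi_i,\theta_i)_i$ of the dual connections, with $\chi_{\alpha^\vee}=-\chi_\alpha$ and $G_{\alpha^\vee}=G_\alpha^*$. Intersecting with a radius amounts to counting crossings. Hence, for the intersection pairings and up to sign,
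$$\iota_\alpha\text{ is the transpose of }\kappa_{\alpha^\vee},\qquad\kappa_\alpha\text{ is the transpose of }\iota_{\alpha^\vee}.\tag{3.3}$$

## 4. Morse theory on the annulus

In this section $\theta$ is admissible, and is not the sum of a non-generic angle of $\mathcal M_1$ and a non-generic angle of $\mathcal M_2$. All estimates are for $\tau\to0$ with $\arg\tau=\theta$.

For a pair $\varphi=(\varphi_1,\varphi_2)\in\Phi_1\times\Phi_2$, set
$$f_\varphi=\operatorname{Re}\big(\varphi_1(t_1)+\varphi_2(t_2)\big).$$
We write $\psi\le_\vartheta\varphi$ if $\psi_1\le_\vartheta\varphi_1$ and $\psi_2\le_{\theta-\vartheta}\varphi_2$.

A *cut* is an angle $\vartheta$ such that $\vartheta$ and $\theta-\vartheta$ are generic for $\mathcal M_1$ and $\mathcal M_2$ respectively, and $\vartheta$ is not the angle $\theta_1$ of a saddle. Subdivide the circle by cuts into small closed intervals $I_j$, lifted $\Gamma$-equivariantly to $\mathbb R$. On a neighbourhood of $I_j$, splittings of the two Stokes filtrations give
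$$V_1\otimes V_2=\bigoplus_\varphi G^j_\varphi.$$
If $I_j$ contains the angle of a saddle, we take the splittings chosen in §1.4. Near a common end of $I_j$ and $I_{j'}$ we have
$$G^{j'}_\varphi\subset\bigoplus_{\psi\le_\vartheta\varphi}G^j_\psi.\tag{4.1}$$
These properties persist if we add cuts and keep the splittings.

### 4.1. A maximum principle

Let $\varphi$ be a pair of nonzero factors, with leading terms $a_it^{-k_i}$, and set $1/k_\varphi=1/k_1+1/k_2$. Define
$$\sigma_1=\arg a_1-k_1\vartheta,\qquad\sigma_2=\arg a_2-k_2(\theta-\vartheta),\qquad\xi_i=|a_i|\cos\sigma_i,$$
and let $J_\varphi=\{\vartheta\mid\xi_1\ge0,\ \xi_2\ge0\}$. By the assumption on $\theta$, the functions $\xi_1,\xi_2$ have no common zero. So the components of $J_\varphi$ are compact intervals of positive length, and their ends are not cuts. Near $I_j$, the sheaf $\mathcal Q$ is the direct sum over such pairs of the constant sheaves $G^j_\varphi$ supported on $J_\varphi$.

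For fixed $\lambda>0$ and $r=\lambda|\tau|^{k_\varphi/k_1}$ we have, uniformly in $\vartheta$,
$$f_\varphi=|\tau|^{-k_\varphi}\big(\xi_1\lambda^{-k_1}+\xi_2\lambda^{k_2}+o(1)\big).\tag{4.2}$$
On $J_\varphi$, set
$$\eta_\varphi(\vartheta)=\inf_{\lambda>0}\big(\xi_1\lambda^{-k_1}+\xi_2\lambda^{k_2}\big)=\frac1{k_\varphi}(k_1\xi_1)^{k_\varphi/k_1}(k_2\xi_2)^{k_\varphi/k_2}.$$
This function vanishes at the ends of each component of $J_\varphi$. In the interior, its logarithmic derivative $k_\varphi(\tan\sigma_1-\tan\sigma_2)$ is strictly decreasing. So each component contains exactly one critical point, and these critical points are the positive saddles. At such a saddle, (1.3) gives $\operatorname{Re}\chi_\alpha\sim\eta_\varphi(\theta_1)|\tau|^{-k_\varphi}$.

Call $(k_\varphi,\eta_\varphi(\vartheta))$ the *height* of $(\varphi,\vartheta)$, and order heights lexicographically. The height is monotone: if $\vartheta$ is interior to $J_\psi$ and $\psi\le_\vartheta\varphi$, then $\vartheta$ is interior to $J_\varphi$ and $(\varphi,\vartheta)$ is at least as high as $(\psi,\vartheta)$. Indeed, each pair $(k_i,\xi_i)$ is lexicographically at least as large for $\varphi$ as for $\psi$.

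**Lemma 4.1.** *Let $b\ne0$ be a global section of $\mathcal Q$, with components $b^j_\varphi$ near $I_j$. Consider the triples $(j,\varphi,\vartheta)$ with $\vartheta\in I_j\cap J_\varphi$ and $b^j_\varphi(\vartheta)\ne0$. Their heights have a maximum, and every triple of maximal height is a positive saddle.*

*Proof.* Modulo $\Gamma$, these triples form finitely many compact intervals of positive length. So the maximum is attained, and $\eta_\varphi(\vartheta)>0$ at any maximal triple.

Suppose that a maximal triple is not a saddle. The component $b^j_\varphi$ is defined and constant on a neighbourhood of $\vartheta$. This neighbourhood contains an angle $\vartheta'$ with $\eta_\varphi(\vartheta')>\eta_\varphi(\vartheta)$. By maximality $\vartheta'\notin I_j$, so $\vartheta'$ lies in an adjacent interval $I_{j'}$. By (4.1), $b^{j'}_{\varphi'}(\vartheta')\ne0$ for some $\varphi'\ge_{\vartheta'}\varphi$. By monotonicity, $(j',\varphi',\vartheta')$ is higher than $(j,\varphi,\vartheta)$, a contradiction. ∎

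**Corollary 4.2.** *Taking components at the positive saddles gives an isomorphism*
$$H^0(S^1,\mathcal Q)\xrightarrow{\ \sim\ }\bigoplus_{\alpha\text{ positive}}G_\alpha.$$
*The map $\sum\iota_\alpha:\bigoplus_{\alpha\text{ negative}}G_\alpha\to H^{\mathrm{rd}}(\mathcal N)$ is injective.*

*Proof.* The first map is injective by Lemma 4.1. The Euler characteristic of $\mathcal Q$ depends only on the dimensions of its stalks. Each component of each $J_\varphi$, taken modulo $\Gamma$, contributes $\dim G_\alpha$ to it, where $\alpha$ is the saddle it contains. As $\dim H^0$ is at least the Euler characteristic, the map is bijective.

Apply this to the dual connections. By (3.1) and (3.2), the maps $\kappa_{\alpha^\vee}$, for $\alpha$ negative, are jointly surjective on $H^{\mathrm{mod}}(\mathcal N^\vee)$. The second assertion follows from (3.3). ∎

### 4.2. Bounds for the periods

Fix $\zeta\in M_1^\vee\boxtimes M_2^\vee$, and set $w=\max(|t_1|^{\pm1},|t_2|^{\pm1})$. We use §2.1 where $|t_i|\le1$, and regularity at infinity where $|t_i|\ge1$. For $v\in G^j_\varphi$ this gives
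$$\langle v,\zeta\rangle=O(w^\nu e^{f_\varphi})\qquad(\vartheta\in I_j,\ 0<r<\infty),\tag{4.3}$$
uniformly in $\tau$. Here and below, $\nu$ denotes a sufficiently large constant.

**Lemma 4.3.** *If $\alpha$ is a negative saddle and $v\in G_\alpha$, the periods of $\iota_\alpha(v)$ are $O(|\tau|^{-\nu}|e^{\chi_\alpha}|)$.*

*Proof.* Slide the radius so that it passes through the critical point attached to $\alpha$. Its angle tends to $\theta_1$. For a small fixed $\epsilon>0$, both functions $(t_i\partial_{t_i})^2\varphi_i$ have negative real part on the portion $|t_1|,|t_2|\le\epsilon$ of this radius. There $f_\varphi$ is concave in $\log r$, so it is at most its critical value $\operatorname{Re}\chi_\alpha+O(1)$. By (4.3), this portion satisfies the required bound.

Where $|t_2|\ge\epsilon$, we have $r\le|\tau|/\epsilon$ and $f_\varphi\le-cr^{-k_1}+O(1)$ with $c>0$. This portion contributes $O(\exp(-c'|\tau|^{-k_1}))$ with $c'>0$. It is negligible because $k_1>k_\varphi$. The portion $|t_1|\ge\epsilon$ is symmetric. ∎

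**Lemma 4.4.** *Let $\gamma\in H^{\mathrm{rd}}(\mathcal N)$. Let $h(\tau)$ be the maximum of $0$ and of the $\operatorname{Re}\chi_\alpha(\tau)$, for the positive saddles with $\kappa_\alpha(\gamma)\ne0$. Then the periods of $\gamma$ are $O(|\tau|^{-\nu}e^h)$.*

*Proof.* After adding cuts, we can represent $\gamma$ by the arcs $\{1\}\times I_j$, with coefficients $u_j\in V_1\otimes V_2$, together with radial chains over the cuts. Write $u_j=\sum_\varphi u_{j,\varphi}$ with $u_{j,\varphi}\in G^j_\varphi$. The section $b=b(\gamma)$ is represented by $u_j$ on $I_j$. If $b\ne0$ and $(k_*,\eta_*)$ is its maximal height, Lemma 4.1 and (3.2) give
$$h\sim\eta_*|\tau|^{-k_*}.$$
We will move each component $u_{j,\varphi}$ to its own radius.

*Step 1: the arcs.* Let $u_{j,\varphi}\ne0$ and $\vartheta_0\in I_j$. We claim that there are a neighbourhood of $\vartheta_0$, independent of $\tau$, and a number $r(\tau)\in[|\tau|,1]$, such that
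$$f_\varphi\le h+O(1)\tag{4.4}$$
on the arc $r=r(\tau)$ over that neighbourhood.

If $\varphi_1\le_{\vartheta_0}0$, take $r=|\tau|$, so that $|t_2|=1$. If $\varphi_2\le_{\theta-\vartheta_0}0$, take $r=1$. In both cases $f_\varphi\le O(1)$.

Otherwise $(j,\varphi,\vartheta_0)$ is one of the triples of Lemma 4.1. If its height is not maximal, use (4.2). When $k_\varphi<k_*$, any $\lambda$ will do. When $k_\varphi=k_*$, choose $\lambda$ with $\xi_1\lambda^{-k_1}+\xi_2\lambda^{k_2}<\eta_*$ at $\vartheta_0$.

If its height is maximal, the triple is a positive saddle $\alpha$ with $\kappa_\alpha(\gamma)\ne0$. Take the arc through its critical point. On this arc, near $\vartheta_0$,
$$\partial_\vartheta^2f_\varphi=-\operatorname{Re}\big((t_1\partial_{t_1})^2\varphi_1+(t_2\partial_{t_2})^2\varphi_2\big)<0.$$
Hence $f_\varphi\le\operatorname{Re}\chi_\alpha+O(1)\le h+O(1)$. This proves the claim.

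By compactness we can add cuts so that, for each $u_{j,\varphi}\ne0$, a single radius $r_{j,\varphi}(\tau)$ gives (4.4) on all of $I_j$. Slide the arc carrying $u_{j,\varphi}$ to this radius, adding radial segments at its two ends. The homology class is unchanged. By (4.3), the new arcs contribute $O(|\tau|^{-\nu}e^h)$.

*Step 2: the radial chains.* Let $\vartheta$ be the cut between $I_{j-1}$ and $I_j$. The part of the new cycle lying over $\vartheta$ is described by a step function $y(r)\in V_1\otimes V_2$. Its values lie in a finite set independent of $\tau$. Write $y=\sum y_\psi$ with $y_\psi\in G^j_\psi$.

Since we have a cycle, $y$ jumps only at the ends of the arcs, and by their coefficients. By (4.1), $y_\psi$ can jump only at the end of an arc indexed by some $\varphi\ge_\vartheta\psi$. At such a point
$$f_\psi\le f_\varphi+O(1)\le h+O(1).$$
Moreover, $y_\psi$ vanishes near $r=0$ unless $\psi_1<0$, and near $r=\infty$ unless $\psi_2<0$. Here and below, signs are taken at $\vartheta$ and $\theta-\vartheta$ respectively.

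Regard $\operatorname{Re}\psi_i$ as a function of $-\log|t_i|\ge0$. Up to a bounded function, it is convex and nondecreasing if $\psi_i\ge0$, and nonincreasing if $\psi_i<0$. We deduce that $f_\psi\le h+O(1)$ on the support of $y_\psi$ in the zone $|\tau|\le r\le1$:

- If $\psi_1,\psi_2\ge0$, the support lies between the extreme jumps, and $f_\psi$ is convex in $\log r$ up to $O(1)$.
- If $\psi_1<0\le\psi_2$, the support lies below the last jump, and $f_\psi$ is nondecreasing in $r$ up to $O(1)$. The case $\psi_2<0\le\psi_1$ is symmetric.
- If $\psi_1,\psi_2<0$, then $f_\psi\le O(1)$.

So this zone contributes $O(|\tau|^{-\nu}e^h)$.

For $r<|\tau|$, only components with $\psi_1<0$ occur, and $\psi_2$ is bounded. By (4.3) their contribution is bounded. The zone $r>1$ is symmetric. ∎

## 5. The Stokes structure of a convolution

### 5.1. Two factors

The upper bounds of §4.2 turn out to be sharp. We show this by comparing sums of exponents, as in Lyapunov's criterion for a normal basis.

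**Proposition 5.1.** *The Stokes structure $W=H^{\mathrm{rd}}(\mathcal N)$ of $(M_1^\vee*M_2^\vee)^\vee$ has the $\chi_\alpha$ as its nonzero exponential factors, and it satisfies (A) and (B).*

*Proof.* Form two lists. The first consists of the exponential factors of $W$, with their multiplicities. The second consists of the $\chi_\alpha$, each repeated $\dim G_\alpha$ times. Add zeros to give them the same length. Neither list depends on $\theta$.

Take $\theta$ as in Section 4, and such that $0$ and the entries of both lists are totally ordered. For $\chi$ among these elements, define $F_\chi\subset W$ by the formulas (1.5). Lemmas 4.3 and 4.4 show that $F_\chi\subset W_{\le\chi,\theta}$. Using Corollary 4.2, we get
$$\begin{aligned}\dim W_{\le\chi,\theta}&\ge\dim F_\chi=\sum_{\chi_\alpha\le_\theta\chi}\dim G_\alpha&&(\chi<_\theta0),\\ \operatorname{codim}W_{\le\chi,\theta}&\le\operatorname{codim}F_\chi\le\sum_{\chi_\alpha>_\theta\chi}\dim G_\alpha&&(\chi\ge_\theta0).\end{aligned}\tag{5.1}$$

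So for every $\chi$, the first list has at least as many entries $\le_\theta\chi$ as the second. After sorting, the first list is therefore termwise $\le_\theta$ the second. Let $\delta$ be the sum of the second list minus the sum of the first. Then $\delta\ge_\theta0$, with $\delta=0$ only if the lists coincide.

Now $\delta$ is independent of $\theta$, and $\delta\ge_\theta0$ holds outside a discrete set of angles. A nonzero element of $t^{-1/p}\mathbb C[t^{-1/p}]$ is negative on some open interval of angles. Hence $\delta=0$. The lists coincide, and all inequalities in (5.1) are equalities. This gives (A) and (B). ∎

*Proof of Theorem 1.1 for $n=2$.* By Proposition 3.1, $V=V^{\mathrm{std}}$. This Stokes structure is dual to $H^{\mathrm{rd}}(\mathcal N^\vee)$, to which Proposition 5.1 applies. By (3.3), statement (A) for $V$ is the transpose of (B) for $H^{\mathrm{rd}}(\mathcal N^\vee)$. Likewise (B) for $V$ is the transpose of (A). ∎

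### 5.2. Any number of factors

To iterate the formula, we need the module $C$ of a convolution.

**Proposition 5.2.** *Let $C$ be the module of symbols of $\mathcal M_1*\mathcal M_2$. There is an isomorphism $C_1\otimes_\Lambda C_2\xrightarrow{\sim}C$ sending $c=[v_1]_{\vartheta_1}\otimes[v_2]_{\vartheta_2}$ to $[\bar c]_{\vartheta_1+\vartheta_2}$, where $\bar c$ is the class of $c$ in $V$.*

*Proof.* Write $\mathcal P^\theta$ and $b^\theta$ to show the dependence of (3.1) on $\theta$. By (B) and Corollary 4.2,
$$V_{\le0,\theta}=\ker b^\theta=H^1(S^1,\mathcal P^\theta)\tag{5.2}$$
for $\theta$ outside a discrete set. We first extend (5.2) to all $\theta$.

For $v\in V$, the values $b^{\theta_1+\theta_2}(v)(\theta_1)$ form a section on $\mathbb R^2/\Gamma$ of the sheaf $(V_1/V_{1,\le0})\boxtimes(V_2/V_{2,\le0})$. Locally this sheaf is a sum of constant sheaves on closed rectangles with nonempty interior. So the support of the section is the closure of its interior. Hence $b^{\theta_0}(v)=0$ if and only if $b^\theta(v)=0$ for all $\theta\ne\theta_0$ close to $\theta_0$. The condition $v\in V_{\le0,\theta_0}$ has the same property, by §2.1. Thus (5.2) always holds.

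It follows that $\bar c\in V_{\le0,\vartheta_1+\vartheta_2}$, so the map of the proposition is well defined.

To invert it, take $v\in V_{\le0,\theta}$ and write it, by (5.2), as a sum of radii. This gives a sum of tensors of symbols with $\vartheta_1+\vartheta_2=\theta$. Its class in $C_1\otimes_\Lambda C_2$ is well defined, because the relations of $H^1(S^1,\mathcal P^\theta)$ hold there. A small change of $\theta$ can be absorbed in the angles $\vartheta_2$, and leaves this class unchanged. We obtain a map $C\to C_1\otimes_\Lambda C_2$, and the two maps are mutually inverse on generators. ∎

*End of the proof of Theorem 1.1.* We argue by induction on $n$, adding to the statement the analogue of Proposition 5.2 for $n$ factors. The case $n=1$ follows from Lemma 2.1.

Let $\mathcal M'=\mathcal M_1*\dots*\mathcal M_{n-1}$, with data $V',B',C'$. By induction, $C'=C_1\otimes_\Lambda\dots\otimes_\Lambda C_{n-1}$, and $B'$ is the image of $B_1\otimes_\Lambda\dots\otimes_\Lambda B_{n-1}$. Propositions 3.1 and 5.2 for the pair $(\mathcal M',\mathcal M_n)$ then give $V=V^{\mathrm{std}}$ and the assertion on $C$.

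Let $((\chi',\theta'),(\varphi_n,\theta_n))$ be a saddle of this pair. For $\theta$ outside a discrete set, $\theta'$ is admissible for the first $n-1$ factors. By (A) and (B) for $\mathcal M'$, we can choose the splitting of $V'$ at $\theta'$ with the following properties:

- its piece of index $\chi'\neq0$ is identified with $\bigoplus_{\chi_\beta=\chi'}G_\beta$;
- the inclusions of the negative pieces are the $\iota_\beta$;
- the projections to the positive pieces are the $\kappa_\beta$.

By (1.3), the families $\alpha=(\beta,(\varphi_n,\theta_n))$ arising in this way are exactly the saddles of $(\mathcal M_1,\dots,\mathcal M_n)$. The critical value defining $\chi_\alpha$ can be taken in two steps. Dropping the bounded part after the first step changes it by $O(1)$, so the exponential factors agree. The maps $\iota$ agree by construction.

For the maps $\kappa$, let $c$ be a tensor of $n-1$ symbols, and let $\vartheta$ be the sum of their angles. Then $\kappa^-_\beta(c)=0$ unless $\vartheta<\theta'$, and $\kappa^+_\beta(c)=0$ unless $\vartheta>\theta'$. Therefore
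$$\mathbf 1_{\vartheta<\theta'}\,\kappa_\beta(\bar c)=\kappa_\beta^-(c),\qquad-\mathbf 1_{\vartheta>\theta'}\,\kappa_\beta(\bar c)=\kappa_\beta^+(c).$$
So the maps $\kappa^\pm$ attached to the single factor $\mathcal M'$ have the $\kappa_\beta^\pm$ as components. Substituting this in (1.4) for two factors gives (1.4) for $n$ factors. Statements (A) and (B) now follow from the case $n=2$. ∎

## 6. The case of elementary connections

We prove Theorem 1.2.

*The module.* For an elementary factor, $V_i=\bigoplus_{m=0}^{p_i-1}T^m\mathbf V_i$, where $\mathbf V_i$ corresponds to the branch $u=t^{1/p_i}$ and $T^{p_i}$ acts on it by $\mathbf T_i$. This decomposition splits the Stokes filtration at every angle. The summand $\mathbf V_i$ decays on the open intervals of length $\pi/k_i$ centred at the angles $\omega_i+2\pi l/k_i$, $l\in\mathbb Z$.

Set $X_i[v]_\vartheta=[v]_{\vartheta+2\pi/k_i}$, and identify $\mathbf V_i$ with $[\mathbf V_i]_{\omega_i}$. The space $C_i$ has one copy of $\mathbf V_i$ for each branch and each of its intervals of decay. Hence
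$$C_i=\mathbf V_i[X_i^{\pm1},T^{\pm1}]/(X_i^{q_i}T^{p_i}-\mathbf T_i),\qquad B_i=(1-X_i)C_i.$$
Formula (1.2) gives the stated presentation of $V$. The tensor product of the $C_i$ over $\Lambda$ is $\bigoplus_{g\in\mathsf L}g\mathbf V$.

Set $\varsigma_g=k(\theta-\omega_g)$. The terms $1$ and $\pm X_1\cdots X_n$ of $\prod(1-X_i)$ change $\varsigma_g$ by $0$ and $-2\pi$. The other terms change it by amounts strictly in between. So this relation brings any monomial into the window $|\varsigma_g|<\pi$, and the spaces $g\mathbf V$ of the window span $V$.

*The filtration.* By §2.1 we may assume that $\theta$ is admissible. For a saddle, write $\sigma=\pi-\varsigma$. Then each $\theta_i-\varsigma/k_i$ is the centre of an interval of decay. Thus a saddle, together with a choice of branches carrying its exponential factors, amounts to an element $g\in\mathsf L$ modulo $X_1\cdots X_n$, with $\varsigma=\varsigma_g$. The corresponding summand of $G_\alpha$ is $g\mathbf V$, and $\chi_\alpha=\chi_g$. By (1.3),
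$$\operatorname{Re}\chi_g\sim-c\cos(\varsigma_g)\,|\tau|^{-k},\tag{6.1}$$
with $c>0$ independent of $g$.

The negative saddles are represented by the $g$ with $|\varsigma_g|<\pi/2$. By (A), the corresponding spaces $g\mathbf V$ split the negative part of the filtration.

Represent the positive saddles by the $g'$ with $\pi/2<\varsigma_{g'}<3\pi/2$. By (1.4), the corresponding component $\kappa_{g'}(v)$ is the $g'$-component of
$$\Big(\sum_{l\in\mathbb N^n}X^l-(-1)^n(X_1\cdots X_n)^{-1}\sum_{l\in\mathbb N^n}X^{-l}\Big)v.$$
Let $v\in g\mathbf V$ with $\pi/2<|\varsigma_g|<\pi$.

- The first sum contributes only if $g'=gX^l$. Then $\pi/2<\varsigma_{g'}\le\varsigma_g<\pi$.
- The second contributes only if $g'X_1\cdots X_n=gX^{-l}$. Then $-\pi<\varsigma_g\le\varsigma_{g'}-2\pi<-\pi/2$.

In both cases (6.1) gives $\chi_{g'}<_\theta\chi_g$, unless $l=0$. If $l=0$, then $g'$ and $g$ represent the same saddle and branches, and the contribution is $\pm v$.

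By (B), $g\mathbf V$ maps into $V_{\le\chi_g,\theta}$. Moreover, for each $\chi>_\theta0$, the direct sum of the $g\mathbf V$ of the window with $\chi_g=\chi$ maps isomorphically onto the graded piece of index $\chi$. Since the spaces of the window span $V$, they form a splitting of the Stokes filtration. ∎

## 7. The case of holonomic modules

We prove Theorem 1.3. The only Mellin slope of $E_a$ is $1$. By Lemma 2.2 and the choice of $N$, all Mellin slopes of $M_i'=M_i*E_a^{*N}$ are positive. So $M_i'$ is special.

*Step 1: $K_a$ is not a subquotient of $M_1*M_2$.* Let $\mathcal O_a\subset\mathbb C(s)$ be the ring of rational functions with no pole in $a+\mathbb Z$. It is Noetherian and stable under $s\mapsto s\pm1$.

Any $x\in M_i$ satisfies Bernstein relations at $0$ and $\infty$:
$$P_0(s)x\in\sum_{j=1}^d\mathbb C[s]\,t^jx,\qquad P_\infty(s)x\in\sum_{j=1}^d\mathbb C[s]\,t^{-j}x.$$
The nonzero polynomials $P_0,P_\infty$ can be chosen so that, for each of their roots $a'$, the module $K_{a'}$ occurs in the formal germ of $M_i$ at the corresponding point (see [Sab93, Chap. I]). They are then units of $\mathcal O_a$.

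Multiplying these relations by powers of $t$ shows that $d$ consecutive elements $t^jx$ generate all the others over $\mathcal O_a$. Hence $\mathcal O_a\otimes_{\mathbb C[s]}M_i$ is finitely generated over $\mathcal O_a$. This property passes to $M_1*M_2$ and to its subquotients. It fails for $K_a=\bigoplus_{j\in\mathbb Z}\mathbb C[s]/(s-a-j)$.

*Step 2: $E'_a$ inverts $E_a$ up to $K_a$.* Let $e,e'$ be the canonical generators of $E_a,E_a'$. We have
$$(s-a-j)t^je=t^{j-1}e,\qquad(s-a-j)t^je'=t^{j+1}e'.$$
So, after inverting all the $s-a-j$, these $\mathbb C[s]$-modules become free of rank one, with bases $e$ and $e'$. The element
$$f=(s-a)(e\otimes e')=t^{-1}e\otimes e'=e\otimes te'$$
of $E_a*E_a'$ satisfies $\tau f=f$. Therefore $x\mapsto x\otimes f^{\otimes2N}$ is a $D$-linear map
$$M_1*M_2\longrightarrow(M_1*M_2)*(E_a*E'_a)^{*2N}=(M_1'*M_2')*(E_a')^{*2N}.$$
It becomes an isomorphism after inverting the $s-a-j$. Every simple subquotient of its kernel or cokernel therefore contains a nonzero vector killed by $s-a$, and is isomorphic to $K_a$.

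By Step 1 the kernel vanishes. Again by Step 1, $M_1*M_2$ has zero image in any quotient of the target which is a successive extension of copies of $K_a$. So it is the smallest submodule with such a quotient. ∎
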